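\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[On conditional means and proximity operators]{On conditional means and proximity operators:\\ a short proof of the Gribonval--Nikolova characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gribonval and Nikolova determined the noise models under which, whatever the prior, the conditional mean solves a penalized least squares problem. On the real line these are the models with a monotone likelihood ratio. In higher dimension they are the exponential families $\exp(c\ip xy-a(x)-b(y))$ with $c\ge0$.

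We give a short, self-contained proof. The hardest implication is that the exponential form is necessary. We obtain it without differentiation: each log-likelihood ratio is a function of a single linear form, so comparing three observations yields Pexider's equation $\alpha(s)-\beta(t)=\gamma(s-t)$. Sufficiency is one application of Jensen's inequality. The argument works in any Hilbert space, needs no smoothness of the noise model, and allows discrete observations.
\end{abstract}

\maketitle

\section{Introduction and overview}

An unknown $x\in\cX$ is to be estimated from a noisy observation $y\in\cY$, where $\cX$ and $\cY$ are nonempty subsets of a real Hilbert space $\cH$. We compare two constructions of an estimator.

\smallskip
{\bf Penalized least squares:} one picks a penalty $\varphi:\cH\to\RR\cup\{+\infty\}$, possibly nonconvex but not identically $+\infty$, and minimizes
\[
J_y(x):=\tfrac12\|y-x\|^2+\varphi(x).
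\]
A map $f$ \emph{implements the proximity operator} of $\varphi$ if $f(y)$ minimizes $J_y$ for each $y$ in its domain.

\smallskip
{\bf Conditional mean:} one picks a noise model $q(y|x)\ge0$, measurable in $x$ and not necessarily normalized, and a prior $P$ on $\cX$. Let $X\sim P$. We call $P$ \emph{admissible} if $\EE[(1+\|X\|)\,q(y|X)]<\infty$ for all $y\in\cY$. On the set $\cY_P$ where $q_P(y):=\EE\,q(y|X)$ is positive, the posterior expectation and the conditional mean (or MMSE estimator) are
\[
\EE_y\,g(X):=\frac{\EE[g(X)\,q(y|X)]}{q_P(y)},\qquad f_P(y):=\EE_yX .
\]

\begin{definition}
The noise model $q$ is \emph{proximal} if, for every admissible prior $P$, the map $f_P:\cY_P\to\cH$ implements the proximity operator of some penalty.
\end{definition}

\subsection{Writing a conditional mean as a proximity operator}

Gribonval \cite{G11} discovered that additive white Gaussian noise is proximal. Gribonval and Machart \cite{GM13} treated linear inverse problems with colored noise, and Louchet and Moisan \cite{LM13} the total variation prior. Still for Gaussian noise, the penalty was later expressed through the conjugate of a log-partition function, by Darbon and Langlois \cite{DL21} for log-concave priors; see \cite[Lemma 1]{Liu26} and \cite[Lemma A.1]{H26} for recent treatments with other priors.

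Gribonval and Nikolova \cite{GN} characterized the proximal noise models, relying on their theory of nonconvex proximity operators \cite{GNprox}. We know of no other proof of the full characterization.

\subsection{Contribution: an elementary proof of the characterization}

We prove the following form of their result. A prior is \emph{non-degenerate} if no closed affine hyperplane has probability one.

\begin{theorem}\label{main}\
\begin{enumerate}[\rm(a)]
\item Let $\cH=\RR$. Then $q$ is proximal if and only if
\begin{equation}\label{mlr}
q(y'|x')\,q(y|x)\ge q(y'|x)\,q(y|x')\qquad\text{whenever } x'>x,\ y'>y .
\end{equation}
\item In any dimension, $q$ is proximal if, for some $c\ge0$, $a:\cX\to\RR$ and $b:\cY\to\RR$,
\begin{equation}\label{expfam}
q(y|x)=\exp\big(c\ip xy-a(x)-b(y)\big).
\end{equation}
\item Conversely, let $\cX$ be open and connected, let $\cY$ not be contained in an affine line, and let $q$ be positive and continuous in $x$. If $q$ is proximal, then it has the form \eqref{expfam}.
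\item Let $q$ have the form \eqref{expfam} with $\cY$ open and convex. Suppose that for each $y\in\cY$ there is $r>0$ with
\begin{equation}\label{moment}
\EE\big[(1+\|X\|)^2\exp\big(c\ip Xy-a(X)+cr\|X\|\big)\big]<\infty .
\end{equation}
Then $P$ is admissible and $f_P$ is $C^1$ on $\cY$, with symmetric positive semi-definite differential. The penalty can be chosen so that each $J_y$ has $f_P(y)$ as its unique minimizer and has no other stationary point.

If moreover $c>0$ and $P$ is non-degenerate, then $Df_P(y)$ is positive definite, $f_P$ is injective and, in finite dimension, $\nabla J_y$ exists and vanishes at $f_P(y)$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Lemma 1]{GN}; the other conditions listed there restate \eqref{mlr} by taking logarithms and, on intervals, derivatives. Parts (b) and (d) give \cite[Lemma 5]{GN}, with no hypothesis on $b$. Part (c) gives \cite[Lemma 4]{GN}, where $\dim\cH\ge2$, $\cY$ is open and $\log q$ is $C^1$ in each variable. In that case $a$ and $b$ are $C^1$, as one sees by freezing one variable in \eqref{expfam}.

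The concrete results of \cite[Propositions 1--5]{GN} follow. We state them next and derive them in the Appendix.

\subsubsection{Scalar denoising}

\begin{proposition}[Poisson noise on the line]\label{poisson1}
The model $q(y|x)=x^ye^{-x}/y!$, with $x>0$ and $y\in\NN=\{0,1,\dots\}$, is proximal, and every prior is admissible.
\end{proposition}

\begin{proposition}[additive noise on the line]\label{add1}
Let $e^{-F}$ be a probability density on $\RR$ with $F:\RR\to\RR$ continuous. The model $q(y|x)=e^{-F(y-x)}$ is proximal if and only if $F$ is convex, and then every prior is admissible.
\end{proposition}

\subsubsection{Multivariate denoising}

\begin{proposition}[additive noise in $\RR^n$]\label{addn}
Let $e^{-F}$ be a probability density on $\RR^n$ with $F:\RR^n\to\RR$ continuous. The model $q(y|x)=e^{-F(y-x)}$ has the form \eqref{expfam} if and only if the noise is $\mathcal N(\mu,\sigma^2\mathrm{Id})$ for some $\mu$ and $\sigma>0$, and then every prior satisfies \eqref{moment}. For $n\ge2$, no other such $F$ gives a proximal model.
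\end{proposition}

\begin{proposition}[Poisson noise in $\RR^n$]\label{poissonn}
The model $q(y|x)=\prod_i x_i^{y_i}e^{-x_i}/y_i!$, with $x\in(0,\infty)^n$ and $y\in\NN^n$, is not proximal for $n\ge2$. However, for every $n$ and every prior, $f(y):=\EE_y\log X$ (entrywise logarithm) implements a proximity operator on $\cD:=\{y\in\NN^n:\EE_y\|\log X\|<\infty\}$. If $\log X$ is non-degenerate, then $f$ is injective and the penalty can be chosen so that, for $y\in\cD$, $f(y)$ is the unique minimizer and the unique stationary point of $J_y$.
\end{proposition}

The set $\cD$ contains every $y$ with positive entries. It is not mentioned in \cite{GN}, but it can be smaller than $\NN^n$: if $n=1$ and $\log X$ is a Cauchy variable, $f(0)$ is undefined.

\subsection{Discussion and extensions}

The main simplification is in (c). The proof in \cite{GN} starts from an inequality given by two-point priors. It differentiates this inequality in each variable (Lemma 3 there), classifies the maps with increments parallel to those of the identity (Lemma 7), applies the classification to both partial gradients, identifies the two resulting scalar functions by exchanging mixed derivatives, and integrates back. We pass directly from the inequality to a functional equation in one real variable. In (b), Jensen's inequality replaces a general Jacobian formula (Lemma 8) and a differential criterion for proximity operators. The four results of \cite{GNprox} used in \cite{GN} are not needed.

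Several ingredients are borrowed. The two-point priors and the symmetrization in Section~\ref{sec:two} come from \cite{GN}, so our proof of (a) is a condensed version of theirs; \eqref{mlr} is the classical monotone likelihood ratio condition \cite{KR56}. Lemma~\ref{build} is Fenchel conjugation, used for the same purpose in \cite{GNprox,DL21,Liu26}, and a form of \eqref{squeeze} appears in \cite{Liu26}. The properties of the log-partition function are standard \cite{WJ08}, and the uniqueness argument in (d) is Minty's trick \cite{M62}. Pexider's equation is classical \cite{A66}, and equations of this type have long served to characterize exponential families through sufficient statistics \cite{D70}. What we believe to be new is the reduction of (c) to that equation.

\begin{remark}\label{nocont}
Even continuity can be dropped from (c), at the cost of one more paragraph (Appendix~\ref{app:nocont}).
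\end{remark}

\begin{remark}\label{infdim}
In \cite[Lemma 5]{GN}, $f_P(y)$ is called the unique stationary point of $J_y$ in any dimension. What is proved there, as in (d), is that there is no other one. Our $J_y$ is convex, so $f_P(y)$ is always stationary in the sense that $0\in\partial J_y(f_P(y))$. In infinite dimension, however, it can happen that no valid penalty has a gradient anywhere (Appendix~\ref{app:infdim}).
\end{remark}

\section{Which noise models are proximal?}

This section contains the whole proof of Theorem~\ref{main}. We begin with two facts on proximity operators and a necessary condition, and then treat the scalar and the multivariate case.

\subsection{Two facts on proximity operators}

If $x$ minimizes $J_y$ and $x'$ minimizes $J_{y'}$, expanding the squares gives
\begin{equation}\label{squeeze}
0\le J_y(x')-J_y(x)=J_{y'}(x')-J_{y'}(x)+\ip{x'-x}{y'-y}\le\ip{x'-x}{y'-y}.
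\end{equation}
In the other direction, a penalty can be built from a potential.

\begin{lemma}\label{build}
Let $\varnothing\neq\cD\subset\cH$, and let $f:\cD\to\cH$ and $\psi:\cD\to\RR$ satisfy
\begin{equation}\label{subgrad}
\psi(z)-\psi(y)\ge\ip{f(y)}{z-y}\qquad\text{for all }y,z\in\cD .
\end{equation}
Then $f$ implements the proximity operator of $\varphi(x):=\sup_{z\in\cD}\{\ip xz-\psi(z)\}-\frac12\|x\|^2$, and each $J_y$ is convex.
\end{lemma}

\begin{proof}
We have $J_y(x)=\frac12\|y\|^2+\sup_{z\in\cD}\{\ip x{z-y}-\psi(z)\}$. The supremum is convex in $x$. It is at least $-\psi(y)$ (take $z=y$), with equality at $x=f(y)$ by \eqref{subgrad}.
\end{proof}

\subsection{Priors supported on two points}\label{sec:two}

For $y,y'\in\cY$ put
\[
K(x,x'):=\ip{x'-x}{y'-y}\,\big(q(y'|x')\,q(y|x)-q(y'|x)\,q(y|x')\big).
\]
If $X,X'$ are independent with admissible law $P$ and $y,y'\in\cY_P$, multiplying out gives
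\begin{equation}\label{sym}
\EE\,K(X,X')=2\,q_P(y)\,q_P(y')\,\ip{f_P(y')-f_P(y)}{y'-y}.
\end{equation}
When $q$ is proximal, the right side is nonnegative by \eqref{squeeze}. For $P=\frac12(\delta_x+\delta_{x'})$ the left side is $\frac12K(x,x')$; and if $y$ or $y'$ is outside $\cY_P$ for this prior, then $K(x,x')=0$. Hence every proximal model satisfies
\begin{equation}\label{two}
K(x,x')\ge0\qquad\text{for all }x,x'\in\cX,\ y,y'\in\cY .
\end{equation}

\subsection{Scalar denoising}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
On the line, \eqref{two} is the same as \eqref{mlr}, which is therefore necessary. Conversely, if \eqref{two} holds, then $f_P$ is nondecreasing by \eqref{sym}. Assuming, as we may, that $\cY_P\ne\varnothing$, the function $t\mapsto\sup\{f_P(y):y\in\cY_P,\ y\le t\}$ is a finite nondecreasing extension of $f_P$ to the convex hull of $\cY_P$. An indefinite integral $\psi$ of it satisfies \eqref{subgrad}, and Lemma~\ref{build} applies.
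\end{proof}

\subsection{Multivariate denoising}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Here $\cY_P=\cY$. If $c=0$, then $f_P$ is a constant $m$, and \eqref{subgrad} holds with $\psi(y)=\ip my$. If $c>0$, let $\psi(y):=\frac1c\log\EE\,e^{c\ip Xy-a(X)}$, which is finite because $P$ is admissible. By Jensen's inequality,
\begin{equation}\label{jensen}
\psi(z)-\psi(y)=\tfrac1c\log\EE_y\,e^{c\ip X{z-y}}\ge\ip{f_P(y)}{z-y}.
\end{equation}
In both cases Lemma~\ref{build} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We use only \eqref{two}. Translating $\cY$ affects neither \eqref{two} nor the form \eqref{expfam}, so assume $0\in\cY$ and set $h_y(x):=\log q(y|x)-\log q(0|x)$.

\smallskip
{\bf Step 1: each ratio depends on one linear form.} For $y\ne z$ in $\cY$, \eqref{two} says that
\begin{equation}\label{order}
\ip{x'-x}{y-z}>0\ \Longrightarrow\ (h_y-h_z)(x')\ge(h_y-h_z)(x).
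\end{equation}
The conclusion persists when $\ip{x'-x}{y-z}=0$: replace $x'$ by $x'+\eps(y-z)$ and let $\eps\downarrow0$. So $(h_y-h_z)(x)$ is a nondecreasing function of $\ip x{y-z}$ alone. Since $h_0=0$, in particular $h_y(x)$ is a nondecreasing function of $\ip xy$.

\smallskip
{\bf Step 2: Pexider's equation.} Let $y,z\in\cY$ be linearly independent and fix $x_0\in\cX$. As $x$ ranges over the open set $\cX$, the pair
\[
(s,t):=\big(\ip{x-x_0}y,\ \ip{x-x_0}z\big)
\]
covers a square $(-\delta,\delta)^2$. By Step 1, the increments of $h_y$, $h_z$ and $h_y-h_z$ from $x_0$ to $x$ have the form $\alpha(s)$, $\beta(t)$ and $\gamma(s-t)$, where $\alpha,\beta,\gamma$ are continuous, nondecreasing and zero at $0$. Thus
\begin{equation}\label{pexider}
\alpha(s)-\beta(t)=\gamma(s-t),\qquad |s|,|t|<\delta .
\end{equation}
Taking $s=t$ gives $\alpha=\beta$. Then, for $m=\frac{s+t}2$, we get $\alpha(s)-\alpha(m)=\gamma(\frac{s-t}2)=\alpha(m)-\alpha(t)$. So $\alpha$ preserves midpoints and, being continuous, is affine: $\alpha(s)=\beta(s)=\lambda s$ with $\lambda\ge0$.

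Therefore $h_y-\lambda\ip\cdot y$ and $h_z-\lambda\ip\cdot z$ are constant near $x_0$. The slope $\lambda$ is then a locally constant function of $x_0$. Since $\cX$ is connected, on all of $\cX$ we have
\[
h_y(x)=c_y\ip xy-b(y),\qquad h_z(x)=c_z\ip xz-b(z),\qquad\text{with }c_y=c_z\ge0 .
\]

{\bf Step 3: a common slope.} As $\cY$ is not contained in a line, each nonzero $y\in\cY$ has a linearly independent partner $z\in\cY$, and parallel ones have the same partners. So all the $c_y$ equal one number $c$. This is \eqref{expfam}, with $a(x):=-\log q(0|x)$ and $b(0):=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Condition \eqref{moment} implies admissibility. We have
\[
f_P(y+w)=\EE_y\big[Xe^{c\ip Xw}\big]\big/\,\EE_y\,e^{c\ip Xw}.
\]
By \eqref{moment} and dominated convergence, both expectations are $C^1$ for $\|w\|<r$. The quotient rule at $w=0$ gives $Df_P(y)=c\Cov_y(X)$, which is symmetric and positive semi-definite.

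Take the penalty from the proof of (b). Since $J_y$ is convex, its stationary points are minimizers. If $x$ is a minimizer, \eqref{squeeze} gives $\ip{f_P(y+\eps w)-x}{w}\ge0$ for each $w\in\cH$ and small $\eps>0$. Letting $\eps\downarrow0$ with $w=x-f_P(y)$ yields $x=f_P(y)$.

Now let $c>0$ and let $P$ be non-degenerate. The posterior has the same null sets as $P$, so $\ip w{Df_P(y)w}=c\Var_y\ip Xw>0$ for $w\ne0$. Hence $t\mapsto\ip{f_P(y+tw)}w$ is strictly increasing, and $f_P$ is injective on the convex set $\cY$. In finite dimension, by the inverse function theorem, each $x'$ near $x=f_P(y)$ equals $f_P(y')$ with $y'\to y$ as $x'\to x$. Then \eqref{squeeze} gives $J_y(x')-J_y(x)=o(\|x'-x\|)$.
\end{proof}

\appendix
\section{Proofs of the propositions and remarks}

Nothing in this appendix is used in the proof of Theorem~\ref{main}.

\subsection{Proof of Proposition~\ref{poisson1}}
The function $(1+x)x^ye^{-x}$ is bounded on $(0,\infty)$, so every prior is admissible. Condition \eqref{mlr} reads $(x'/x)^{y'-y}\ge1$, which is true. \qed

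\subsection{Proof of Proposition~\ref{add1}}
With $z=y-x'$, $s=x'-x$ and $t=y'-y$, condition \eqref{mlr} reads
\[
F(z+s)+F(z+t)\le F(z)+F(z+s+t)\qquad(z\in\RR,\ s,t>0).
\]
The case $s=t$ is midpoint convexity, which implies convexity since $F$ is continuous. Conversely, $z+s$ and $z+t$ are convex combinations of $z$ and $z+s+t$ with swapped weights, so the inequality is the sum of two convexity inequalities.

A convex $F$ with $\int e^{-F}<\infty$ is not monotone, so it has supporting lines with slopes of both signs. Hence $F(z)\ge\eps|z|-C$ for some $\eps>0$ and $C$. Thus $(1+|x|)e^{-F(y-x)}$ is bounded in $x$, and every prior is admissible. \qed

\subsection{Proof of Proposition~\ref{addn}}
If $F(y-x)=a(x)+b(y)-c\ip xy$, then
\[
F(y+w)-F(y)-F(w)+F(0)=c\ip wy\qquad(y,w\in\RR^n).
\]
So $F-F(0)-\frac c2\|\cdot\|^2$ is additive and continuous, hence linear. Integrability of $e^{-F}$ forces $c>0$, and the noise is Gaussian with covariance $c^{-1}\mathrm{Id}$. Conversely, $\mathcal N(\mu,c^{-1}\mathrm{Id})$ noise gives \eqref{expfam} with $a(x)=\frac c2\|x+\mu\|^2$, and the integrand in \eqref{moment} is then bounded. The last claim follows from Theorem~\ref{main}(c). \qed

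\subsection{Proof of Proposition~\ref{poissonn}}
Let $e_1$ be the first basis vector. The function $\log q(e_1|x)-\log q(0|x)=\log x_1$ is not affine, so \eqref{expfam} fails. For $n\ge2$ the set $\NN^n$ is not contained in a line, and by Theorem~\ref{main}(c) the model is not proximal.

In the variable $\xi=\log x$ the model has the form \eqref{expfam}, with $c=1$ and $a(\xi)=\sum_ie^{\xi_i}$. Theorem~\ref{main}(b) with $\cY=\cD$ shows that $f$ implements a proximity operator.

Let $\log X$ be non-degenerate. Since $\cD$ is not open we cannot invoke (d), and we build the penalty directly. For $y\in\cD$, the function
\[
\kappa_y(w):=\log\EE_y\,e^{\ip{\log X-f(y)}w}\in[0,+\infty]
\]
is convex (H\"older), lower semicontinuous (Fatou), zero at $0$, and positive elsewhere (strict Jensen). It is therefore at least some $\eps_y\in(0,1)$ on the unit sphere, and $\kappa_y(w)\ge\eps_y\|w\|$ for $\|w\|\ge1$. Let $B_y$ be the open ball with center $f(y)$ and radius $\eps_y$. With $\psi$ as in \eqref{jensen}, put $\ell_y(\xi):=\ip\xi y-\psi(y)$. Distinct points of $\cD$ are at distance at least $1$, so
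\[
\ell_y(\xi)-\ell_z(\xi)=\kappa_y(z-y)-\ip{\xi-f(y)}{z-y}>0\qquad(\xi\in B_y,\ z\in\cD\setminus\{y\}).
\]
Hence the balls are disjoint and $f$ is injective. Define $\varphi(\xi):=\ell_z(\xi)+\frac12\|\xi-f(z)\|^2-\frac12\|\xi\|^2$ on each $B_z$, and $\varphi:=+\infty$ elsewhere. On $B_z$,
\[
J_y(\xi)=\tfrac12\|y\|^2-\psi(y)+\big(\ell_z(\xi)-\ell_y(\xi)\big)+\tfrac12\|\xi-f(z)\|^2,\qquad
\nabla J_y(\xi)=(z-y)+(\xi-f(z)).
\]
The last two terms of $J_y$ are nonnegative, and both vanish exactly when $z=y$ and $\xi=f(y)$. The gradient vanishes in exactly the same case, because $\|\xi-f(z)\|<1$. \qed

\subsection{Proof of Remark~\ref{nocont}}\label{app:nocont}
The proof of (c) uses continuity only for the functions $h_y$. We show that this continuity follows from \eqref{order}.

For $y\neq z$, write $h=h_y-h_z$ and $w=y-z$. On the open interval $I=\{\ip xw:x\in\cX\}$ define $g(\rho):=\inf\{h(x):x\in\cX,\ \ip xw>\rho\}$, and put $h^+(x):=g(\ip xw)$. By \eqref{order}, $g$ is finite and nondecreasing, and
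\begin{align}
h^+(x)&=\lim_{\eps\downarrow0}h(x+\eps e)&&\text{whenever }\ip ew>0,\label{lim}\\
g(\rho)&\le h(x)\le h^+(x)&&\text{whenever }\rho\in I,\ \rho<\ip xw.\label{sandwich}
\end{align}
For linearly independent $y,z$, choose $e$ with $\ip ey=2$ and $\ip ez=1$. Then \eqref{lim} applies to $h_y$, $h_z$ and $h_y-h_z$ with the same $e$, so $(h_y-h_z)^+=h_y^+-h_z^+$. The increments of these three functions therefore satisfy \eqref{pexider}, and as before $\alpha$ preserves midpoints. On any segment, $\alpha$ then agrees with its chord at the dyadic points, hence everywhere since it is monotone. So the function $g$ associated with $h_y$ is continuous, and \eqref{sandwich} shows that $h_y=h_y^+$ is continuous. \qed

\subsection{Worked example for Remark~\ref{infdim}}\label{app:infdim}
Let $\cX=\cY=\cH=\ell^2$, $q(y|x)=e^{\ip xy}$, and $X=(S_k/k)_{k\ge1}$ with independent fair signs $S_k$. This prior is bounded and non-degenerate. Its conditional means lie in $Q:=\{x:|x_k|\le1/k\text{ for all }k\}$, which has empty interior.

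Suppose that $f_P$ implements the proximity operator of $\varphi$, and let $x\notin Q$. Some multiple $w$ of a basis vector satisfies $\ip{x-x'}w\ge1$ for all $x'\in Q$. For $y=tw$ with $t>0$, the inequality $J_y(x)\ge J_y(f_P(y))$ gives
\[
J_0(x)\ge J_0(f_P(y))+\ip{x-f_P(y)}{y}\ge J_0(f_P(0))+t .
\]
Letting $t\to\infty$ gives $\varphi(x)=+\infty$. Thus $\varphi$ is not finite on any ball.

\end{document}
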